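# The kernel of the mapping class group action on the homology of configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi and Stavrou asked which mapping classes act trivially on the homology of the ordered configuration space of $n$ points on a surface of genus $g\ge2$, closed or with one boundary component. We describe both kernels, with rational coefficients, by an explicit refinement of the Johnson filtration. The description is exact for $n$ up to about $g^2/6$. For all $g$ and $n$ it is exact up to a factor $1+O(1/g)$ in $n$. For surfaces with boundary, both orders of magnitude are optimal. In particular, in every fixed genus the kernels are linearly equivalent to the Johnson filtration.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with base point $*$ and fundamental group $\pi$. We treat two cases together:

* the *punctured case*, $Y=\Sigma\setminus\{*\}$ and $\Gamma=\Gamma_{g,*}$;
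* the *closed case*, $Y=\Sigma$ and $\Gamma=\Gamma_g$.

Let $F_n(Y)$ be the ordered configuration space, and let $\mathcal K(n)$ be the kernel of the action of $\Gamma$ on $H_*(F_n(Y);\mathbb Q)$. The two main questions of Bianchi and Stavrou [BS] ask for these kernels. For a surface with one boundary component, the kernel is the preimage of $\mathcal K(n)$ under $\Gamma_{g,1}\to\Gamma_{g,*}$. The kernel on integral homology has finite index in $\mathcal K(n)$.

### Previous results

Write $\mathcal J(k)$ for the Johnson filtration. In the punctured case, Bianchi, Miller and Wilson [BMW], building on Moriyama [Mo], proved that $\mathcal J(n)$ acts trivially and conjectured that it is the kernel. Bianchi and Stavrou [BS] proved $\mathcal J(n-1)\not\subset\mathcal K(n)$. Looijenga and Stavrou [LS] disproved the conjecture.

The most precise result is due to Stavrou [St]. For the single group $H^n(F_n(Y))$ in the punctured case, he bounds the Johnson-graded pieces of the kernel from below. He shows that the bound is sharp up to finite index when $g$ is at least about $n$, and leaves open whether a hypothesis on $g$ is needed.

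In the closed case, $\mathcal J(n-2)\not\subset\mathcal K(n)$ for $g\ge3$ ([Lo] for $n=3$, [BS] in general). Dupont and Hain [DH] study these representations by Hodge theory. As reported in [LS], they identify the kernel on $H^n(F_n(\Sigma))$ with a Johnson subgroup for $n\le5$. Hain [Ha] shows that handlebodies separate the elements of $\pi$. I have seen only excerpts of [DH], and I claim no priority for the low-degree or purely qualitative consequences of the theorems below.

### New results

Let $H=H_1(\Sigma;\mathbb Q)$, let $\omega\in\Lambda^2H$ be the symplectic element, and let $\mathfrak p=\mathbb L(H)/(\omega)$, where $\mathbb L$ denotes the free Lie algebra. Identify the Malcev Lie algebra of $\pi$ with the completion $\hat{\mathfrak p}$. Let $\mathfrak d_k$ be the space of derivations of $\mathfrak p$ that raise length by $k$.

A Torelli element $f\in\Gamma_{g,*}$ acts on $\hat{\mathfrak p}$ with logarithm $\sum_{k\ge1}\tau_k(f)$, where $\tau_k(f)\in\mathfrak d_k$. In the closed case we lift $f$ to $\Gamma_{g,*}$ and read $\tau_k(f)$ modulo inner derivations. The group $\mathcal J(k)$ consists of the Torelli elements with $\tau_j=0$ for $j<k$, and on it $\tau_k$ is the Johnson homomorphism.

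Let $[\lambda]$ be the irreducible $\mathrm{Sp}(H)$-module of a partition $\lambda$, and let $\tau_{k,\lambda}(f)$ be the $[\lambda]$-isotypic component of $\tau_k(f)$. Put
$$
\nu(k,\lambda)=\begin{cases}\max\{\,k+1,\ (3k+2-|\lambda|)/2\,\}&\text{in the punctured case},\\ (3k+6-|\lambda|)/2&\text{in the closed case},\end{cases}
$$
$$
\mathcal W(t)=\{f\in\mathcal J(1):\ \tau_{k,\lambda}(f)=0\text{ whenever }\nu(k,\lambda)\le t\}.
$$
This is a normal subgroup, independent of the identification chosen (§2).

**Theorem A.** *There is an absolute constant $C$ such that the following hold in both cases, for all $g\ge2$ and $n\ge1$.*

1. $\displaystyle \mathcal W(n)\subset\mathcal K(n)\subset\mathcal W\Big(\frac{n}{1+C/g}\Big).$
2. *If $n\le n_g:=\max\{g,\ (g-3)(g-6)/6\}$, then $\mathcal K(n)=\mathcal W(n)$.*

Since $k+1\le\nu(k,\lambda)\le\frac32(k+2)$, the conjecture of [BMW] becomes true after a linear change of index, in every genus.

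**Corollary B.** *In both cases, every mapping class outside $\mathcal J(k+1)$ acts non-trivially on $H_*(F_n(Y);\mathbb Q)$ for all $n\ge\frac32(1+C/g)(k+2)$.*

For $n>n_g$, Theorem A determines the kernel only up to the stated factor. This loss is unavoidable: in the punctured case, both the quadratic range and the error $1/g$ have the right order.

**Theorem C.** *In the punctured case, let $g\ge2$ and let $n$ be a positive multiple of $18g^2+10g$. Then*
$$\mathcal K(n)\not\subset\mathcal W\Big(n-\frac{n}{18g+10}+2\Big).$$
*In particular $\mathcal K(n)\ne\mathcal W(n)$, so the stable description does require a hypothesis on the genus.*

### Method

We view the cohomology of the configuration spaces as functions on the derived space of homomorphisms from $\mathfrak p$ to a free Lie algebra (§3). Explicit chain homotopies give $\mathcal W(n)\subset\mathcal K(n)$ (§4). They extend to all cohomological degrees, and to closed surfaces, the observation of [LS, St] that each copy of $\omega$ costs an extra point.

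The opposite inclusion lies mostly outside the stable range of invariant theory. We deduce it from an effective form of residual freeness for $\mathfrak p$ (§6). The main new tool is a Bochner-type inequality on spaces of words (§5).

## 2. Algebraic preliminaries

Fix a symplectic basis $a_i,b_i$ of $H$, with $a_i\cdot b_i=1$ and $\omega=\sum[a_i,b_i]$. Let $A$ be the span of the $a_i$. Write $T(\cdot)$ for the tensor algebra and $|R|=R/[R,R]$ for the space of cyclic words of an algebra $R$.

Let $U=T(H)/(\omega)$ be the enveloping algebra of $\mathfrak p$. It is a domain. Order words of equal length lexicographically, with $b_g$ the largest letter and $a_1>a_2$. By the diamond lemma, the *normal* words, those avoiding $b_ga_g$, form a basis of $U$.

Both $U$ and $|U|$ are graded by length $m$ and by the number $c$ of letters $b_i$. We call $m+c$ the *weight*. (This grading also underlies the alternative Johnson filtration of Habiro–Massuyeau; see [Ve].) The parts with $c=0$ are $T(A)$ and $|T(A)|$.

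**Chords.** A *chord* is a copy of $\omega\in H\otimes H$ inserted in two tensor slots. We use Weyl's decomposition [FH, §17.3] in the following form. If $[\mu]$ occurs in $H^{\otimes m}$, then $|\mu|=m-2c$ for some $c\ge0$, and the isotypic part lies in the span of tensors with $c$ chords. Its highest weight vectors are combinations of such tensors whose other slots carry letters $a_i$ with $i\le|\mu|$. They have weight $m+c=(3m-|\mu|)/2$.

A chord joining neighbouring slots gives zero in $U$, and likewise, cyclically, in $|U|$. The diagram of two crossing chords changes sign under rotation. Hence
$$[1]\text{ does not occur in }|U|_3,\qquad [0]\text{ does not occur in }|U|_4. \tag{2.1}$$

If $[\lambda]\subset\mathfrak d_k$, every constituent $[\mu]$ of its bracket with $\mathfrak d_j$, $j\geq1$, has $|\mu|\le|\lambda|+j+2$. So $\nu(k+j,\mu)\ge\nu(k,\lambda)$, and the components with $\nu>t$ span an $\mathrm{Sp}$-stable ideal. This proves the assertion about $\mathcal W(t)$ in §1.

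**Trees.** We recall a standard dictionary [Ko]. Let $\mathfrak h_k$ be the space of trivalent trees with $k+2$ leaves labelled by $H$, modulo antisymmetry and Jacobi. It embeds in $|T(H)|$ as the span of the $|pq|$ with $p,q$ Lie elements. If leaf $p$ of a tree $h$ has label $y_p$, and $h_p$ is the bracket obtained by rooting $h$ at $p$, then
$$\textstyle\sum_p[y_p,h_p]=0. \tag{2.2}$$
This identity holds with labels in any Lie algebra.

Put $D_h(y)=\sum_p(y_p\cdot y)h_p$. In terms of cyclic derivatives, $D_hb_i=\partial_{a_i}h$ and $D_ha_i=-\partial_{b_i}h$. The map $h\mapsto D_h$ identifies $\mathfrak h_k$ with the degree $k$ derivations of $\mathbb L(H)$ that kill $\omega$. Moreover $D_hh'=-D_{h'}h$.

**Lemma 2.1.** *Let $k\ge1$.*

1. *The map $\mathfrak h_k\to\mathfrak d_k$ is onto.*
2. *If $h\in\mathfrak h_k$ vanishes in $|U|$, then $D_h$ is inner on $\mathfrak p$.*
3. *The centraliser of $A$ in $U$ is $\mathbb Q$.*
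4. *If $h\in\mathfrak h_k$ has $b$-degree $c\ge1$ and $D_h(A)=0$ in $\mathfrak p$, then $D_h=0$ on $\mathfrak p$.*

*Proof.* (1) Lift a derivation to $\mathbb L(H)$. It sends $\omega$ into $(\omega)_{k+2}=[H,(\omega)_{k+1}]$. So it can be corrected by a derivation with values in $(\omega)$ so as to kill $\omega$.

(2) If $h=|\omega u|$, then $D_h=\pm\operatorname{ad}u$ on $U$. By Poincaré–Birkhoff–Witt there is an $\operatorname{ad}\mathfrak p$-equivariant projection $U\to\mathfrak p$. Apply it to $u$.

(3) Multiplication by $a_1$ on either side preserves normal words. So the centraliser of $a_1$ is $\mathbb Q[a_1]$, as in the free algebra. Only the constants in it commute with $a_2$.

(4) We have $c\,h=\sum|b_i\,\partial_{b_i}h|=0$ in $|U|$. Apply (2) and (3). ∎

## 3. The model

Let $V$ be a finite-dimensional vector space and $L=\mathbb L(V)=\bigoplus L_m$. Let $S$ be the graded-commutative algebra generated by the coefficients of generic elements

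* $x_y\in S\hat\otimes L$, linear in $y\in H$, of homological degree $0$;
* $\xi\in S\hat\otimes L$, of homological degree $1$;
* $\gamma\in S\otimes V$, of homological degree $-1$.

In the closed case, the only relation is that a product of two coefficients of $\gamma$ is zero. In the punctured case we set $\gamma=0$. With $\nabla=d+\operatorname{ad}\gamma$, the differential is defined by
$$d\gamma=0,\qquad \nabla x_y=0,\qquad\nabla\xi=\textstyle\sum_i[x_{a_i},x_{b_i}].$$

A superscript $(m)$ denotes the component of degree $m$ in $V$. The coefficients of $x_y^{(m)}$ and $\xi^{(m)}$ are given *$V$-degree* $m$, and those of $\gamma$ have $V$-degree $1$. This splits $S$ into subcomplexes $S_m$. An element of $S\hat\otimes L$, or of a similar space, has *order* $\ge m$ if its components below degree $m$ vanish.

All derivations of $S$ below kill $\gamma$ and preserve $V$-degree. Such a derivation has *order* $\ge m$ if its values on the $x_y$ and on $\xi$ do. Equivalently, it kills all generators of $V$-degree less than $m$.

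Let $\mathfrak q=\mathbb L(H\oplus\mathbb Q\xi)$, with $d\xi=\omega$. This is the standard free resolution of $\mathfrak p$ (see [La, FHT]). There is a dg Lie map $\operatorname{ev}:\mathfrak q\to(S\hat\otimes L,\nabla)$ with $y\mapsto x_y$ and $\xi\mapsto\xi$. A chain derivation $D$ of $\mathfrak q$ induces one of $S$, by $D(\operatorname{ev}q)=\operatorname{ev}(Dq)$. We extend $D_h$ to $\mathfrak q$ by $D_h\xi=0$.

**Proposition 3.1.** *The action on $H(S)$ of a homogeneous chain derivation of $\mathfrak q$ depends only on the induced derivation of $\mathfrak p$. Let $\mathfrak k(n)\subset\bigoplus_{k\ge1}\mathfrak d_k$ consist of the derivations acting as zero on $H(S_m)$ for all $m\le n$ and all $V$. Then:*

* *$\mathfrak k(n)$ is a graded $\mathrm{Sp}$-submodule, which in the closed case contains the inner derivations;*
* *$f\in\mathcal K(n)$ if and only if $f$ is a Torelli element and all $\tau_{k,\lambda}(f)$ lie in $\mathfrak k(n)$.*

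*Proof.* We combine standard models, keeping track of naturality.

*Step 1.* Let $\Omega$ be the algebra of polynomial forms on the singular complex of $\Sigma$, or its augmentation ideal in the punctured case. The $V$-degree $m$ part of the Chevalley–Eilenberg complex $C_*(\Omega\otimes L)$ is a polynomial functor of $V$. Its multilinear part computes $H_c^*(F_m(Y))$, up to a shift and a sign character [Ge, Pe].

We recall the construction, which is natural in $(\Sigma,*)$. The multilinear part is a sum, over partitions $P$ of $\{1,\dots,m\}$, of shifts of $\Omega^{\otimes P}\otimes\bigotimes_{I\in P}\mathrm{Lie}(I)$. The Künneth map replaces $\Omega^{\otimes P}$ by forms on the diagonal $\Sigma^P\subset\Sigma^m$, vanishing in the punctured case where some coordinate is $*$. The forms on $\Sigma^m$ that also vanish on all proper diagonals are a subcomplex. Its inclusion is a quasi-isomorphism, by filtering by diagonals and using $H_*(L)=\mathbb Q\oplus V$.

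*Step 2.* The minimal model of $\Sigma$ is the graded cochain algebra $C^*(\mathfrak p)$. A pointed homeomorphism is represented, up to pointed homotopy, by the automorphism dual to its action on $\hat{\mathfrak p}$ [FHT]. The functor $C_*(-\otimes L)$ preserves quasi-isomorphisms, so homotopic maps act equally on its homology.

Thus the action of $\Gamma_{g,*}$ on $H_c^*(F_m(Y))^\vee\cong H^*(F_m(Y))$ extends to $\operatorname{Aut}\hat{\mathfrak p}$, and a Torelli element $f$ acts by $\exp\sum\tau_k(f)$. This finite-dimensional module is graded by length in $H$, and $\mathfrak d_k$ shifts that grading by $k$, $\mathrm{Sp}$-equivariantly. So $f$ acts trivially if and only if each $\tau_{k,\lambda}(f)$ acts as zero. In the closed case $\pi\subset\Gamma_{g,*}$ acts trivially, hence so do the inner derivations.

*Step 3.* For a free dg Lie algebra $\mathfrak f=\mathbb L(W)$, let $K(\mathfrak f)=\operatorname{Sym}(W\otimes L^\vee)$ be the dg algebra carrying the universal dg Lie map $\mathfrak f\to K(\mathfrak f)\hat\otimes L$; compare [BFPRW]. Here duals are graded duals. The Lie algebra $L$ acts on $K(\mathfrak f)$ by conjugation.

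Take for $\mathfrak f$ Quillen's cobar construction $\mathcal LC_*(\mathfrak p)$. By definition, the dual of the complex in Step 2 is $K(\mathfrak f)$ in the punctured case and $C^*(L;K(\mathfrak f))$ in the closed case. The maps
$$\mathcal LC_*(\mathfrak p)\leftarrow\mathcal LC_*(\mathfrak q)\to\mathfrak q$$
commute with chain derivations of $\mathfrak q$ and induce quasi-isomorphisms on generators. They therefore induce $L$-equivariant quasi-isomorphisms on $K$: filter by polynomial degree, which is bounded in each $V$-degree.

In the punctured case $K(\mathfrak q)=S$. In the closed case, since $L$ is free, restriction of cochains to $V$ is a quasi-isomorphism
$$C^*(L;K(\mathfrak q))\to K(\mathfrak q)\oplus V^*\otimes K(\mathfrak q)=S.$$
By Schur–Weyl duality, a derivation acts as zero on $H^*(F_m(Y))$ if and only if it acts as zero on $H(S_m)$ for all $V$.

*Step 4.* The fibre of $F_{m+1}(Y)\to F_m(Y)$ has nonzero Euler characteristic. By the transfer [BG], this equivariant map is injective on rational cohomology. Hence $\mathcal K(n)\subset\mathcal K(m)$ for $m\le n$, and $\mathcal K(1)$ is the Torelli group. ∎

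For $w\in|T(H)|$, the coefficients of $\operatorname{ev}w\in S\hat\otimes|T(V)|$ are cycles. In the closed case we need one more family. Let $N$ be the derivation of $T(V)$ that multiplies by degree, and put
$$\Theta=\textstyle\sum_i\big(|x_{a_i}\,Nx_{b_i}|-|x_{b_i}\,Nx_{a_i}|\big)+2|\gamma\xi|.$$
Since $\nabla Nx_y=-[\gamma,x_y]$, the sum has differential $2|\gamma\operatorname{ev}\omega|$. The last term has the opposite differential, so $d\Theta=0$.

Let $h\in\mathfrak h_k$, let $e$ run over the basis of $H$, and write $h_e=\operatorname{ev}\partial_eh$. Then
$$D_h\Theta=\sum_e\big(|x_e\,Nh_e|-|(Nx_e)h_e|\big)=N\sum_e|x_eh_e|-2\sum_e|(Nx_e)h_e|=k\,N\operatorname{ev}h. \tag{3.1}$$

**Lemma 3.2.** *Let $h\in\mathfrak h_k$ with $D_h\in\mathfrak k(n)$, and let $\rho:\mathfrak p\to\mathbb L(V)$ be a Lie homomorphism. In the punctured case, $\rho(D_hy)$ has order $>n$ for all $y\in H$. In the closed case, $\rho(h)\in|T(V)|$ has order $>n$.*

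*Proof.* The ring map $S\to\mathbb Q$ given by $x_y\mapsto\rho(y)$ and $\xi,\gamma\mapsto0$ kills boundaries. In the punctured case the coefficients of $x_y$ are cycles, and we apply this map to $D_hx_y$. In the closed case we apply it to (3.1). ∎

*Example.* In genus $2$, a separating twist has $\tau_2=\pm\frac12D_h$ with $h=|[a_1,b_1]^2|$. The homomorphism fixing $a_1,a_2$ and sending $b_1\mapsto a_2$, $b_2\mapsto a_1$ does not kill $h$. So the twist acts non-trivially on $H^*(F_4(\Sigma_2);\mathbb Q)$. This disproves the conjecture in [BS] that the genus two Torelli group always acts trivially.

## 4. Derivations that act trivially

**Theorem 4.1.** *The $[\lambda]$-isotypic part of $\mathfrak d_k$ lies in $\mathfrak k(n)$ for every $n<\nu(k,\lambda)$.*

Write $l=|\lambda|=k+2-2c$. Then $\nu=k+\max(c,1)$ in the punctured case and $\nu=k+c+2$ in the closed case. By §2 it suffices to treat $D_h$, where $h$ is a tree with $c$ chords and $l$ free leaves labelled $y_1,\dots,y_l$.

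### Changing the chords

Write $v\wedge v'=v\otimes v'-v'\otimes v$. A chord evaluates to
$$r=\textstyle\sum_i x_{a_i}\wedge x_{b_i}\in S\hat\otimes\Lambda^2L,\qquad\nabla r=0.$$
Given $\beta\in S\hat\otimes\Lambda^2L$ of homological degree $1$, put $z=r-\nabla\beta$. Fill the chords of $h$ with $z$ and the free leaves with the $x_{y_p}$.

Let $h_p(z)$ be the filled tree rooted at the $p$th free leaf. Let $P_j(v)$ be the filled tree rooted at the first end of chord $j$, with $v$ at the second end, minus the same expression with the ends exchanged. Define an $S$-linear map by $\tilde P_j(v\wedge v')=[P_jv,v']+[v,P_jv']$. Identity (2.2) becomes
$$\textstyle\sum_p[x_{y_p},h_p(z)]+\sum_j\tilde P_j(z)=0. \tag{4.1}$$

Define a derivation of $S$ by
$$D^\beta x_y=\sum_p(y_p\cdot y)\,h_p(z)+\sum_jP_j(x_y),\qquad D^\beta\xi=\sum_j\tilde P_j(\beta). \tag{4.2}$$
Then $D^0=D_h$ and $\nabla D^\beta x_y=0$. By (4.1),
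$$D^\beta(\operatorname{ev}\omega)=\sum_p[x_{y_p},h_p(z)]+\sum_j\tilde P_j(r)=\sum_j\tilde P_j(r-z)=\nabla D^\beta\xi.$$
So $D^\beta$ commutes with $d$.

The same construction over $S[t,dt]$, applied to $t\beta$, gives a chain map that specialises to $D^0$ at $t=0$ and to $D^\beta$ at $t=1$. Hence $D^\beta$ and $D_h$ agree on $H(S)$.

Now take $\beta=\xi^{(2)}$, using $L_2\cong\Lambda^2V\subset\Lambda^2L$. The degree two part of $\nabla\xi=\operatorname{ev}\omega$ gives
$$z^{(2)}=\gamma\wedge\xi^{(1)}.$$

### The punctured case

Here $\gamma=0$, so $z$ has order $\ge3$. The terms $h_p(z)$ and $\tilde P_j(\beta)$ have order $\ge k+c+1$. The terms $P_j(x_y)$, present only if $c\ge1$, have order $\ge k+c$. Thus $D^\beta$ has order $\ge\nu$ and vanishes on $S_m$ for $m<\nu$. This proves Theorem 4.1 in the punctured case.

### The closed case

**Lemma 4.2.** *The coefficients of $\gamma$, $x_y^{(1)}$, $\xi^{(1)}$ and $z^{(3)}$ are cycles. As tensors with coefficients in $H(S)$:*

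1. *every tensor $\gamma\otimes x^{(1)}_{y}\otimes\dots\otimes x^{(1)}_{y'}$ is symmetric;*
2. *$\gamma\otimes z^{(3)}\otimes x_y^{(1)}=0$ and $\gamma\otimes z^{(3)}\otimes z^{(3)}=0$.*

*Proof.* We have $dz^{(3)}=-\operatorname{ad}_\gamma z^{(2)}=0$, and the other coefficients are clearly cycles. The equation $dx_y^{(2)}=-[\gamma,x_y^{(1)}]$ proves (1).

The element $z^{(3)}$ is determined by its component $\zeta$ in $V\otimes L_2\subset V^{\otimes3}$. Recall that the kernel of the bracket $V\otimes L_2\to L_3$ consists of the alternating tensors.

The $L_1\otimes L_3$ component of $\nabla z=0$ shows that $(1\otimes\operatorname{ad}_\gamma)\zeta$ is a boundary. So in homology $\gamma\otimes\zeta$ is alternating in slots $1,3,4$. Next, $\gamma\otimes z^{(3)}=\gamma\otimes r^{(3)}$. So bracketing the factor $\zeta$ gives the boundary $\gamma\otimes(\operatorname{ev}\omega)^{(3)}=-d(\gamma\otimes\xi^{(3)})$. Hence $\gamma\otimes\zeta$ is also alternating in slots $2,3,4$, and thus in all slots.

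A tensor symmetric in one pair of slots and antisymmetric in an overlapping pair is zero. This gives the first identity in (2). The tensor $\gamma\otimes\zeta\otimes\zeta$ is alternating in all seven slots. It is also fixed by the odd permutation that exchanges the two copies of $\zeta$, so it is zero. ∎

The differential of $S$ raises polynomial degree in the generators by one, so $H(S)$ is graded by polynomial degree.

**Lemma 4.3.** *Nonzero linear cycles have $V$-degree $1$. In $V$-degree $\ge3$, the quadratic part of $H(S)$ is spanned by the coefficients of $\gamma\otimes x_y$, $|x_yx_{y'}|$ and $\Theta$.*

*Proof.* The first claim follows from $[V,L_{m-1}]=L_m$. For the second, fix a $V$-degree $m\ge3$ and go through the homological degrees.

*Degree $2$.* If $\psi(\xi,\xi)$ is a cycle, with $\psi$ an alternating form on $L$, then $\psi([L,L],L)=0$. So $\psi=0$.

*Degree $1$.* If $\sum_e\psi_e(x_e,\xi)$ is a cycle, then each $\psi_e$ is an invariant form and $\sum_{e,i}\psi_e(x_e,[x_{a_i},x_{b_i}])=0$. Since $g\ge2$, we can choose $i$ with $e\notin\{a_i,b_i\}$, and we get $\psi_e(L,[L,L])=0$. Invariance gives $\psi_e([L,L],L)=0$, so $\psi_e=0$.

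*Degree $0$.* A cycle has the form $\sum\psi_{ee'}(x_e,x_{e'})+\chi(\gamma,\xi)$, with $\chi$ a functional on $V\otimes L_{m-1}$. Boundaries change $\chi$ by any functional that factors through the bracket. Coefficients of $\Theta$ change it by any functional that factors through $|T(V)|$. Tensors in the kernel of the bracket are cyclically invariant, so the two maps are jointly injective. We may therefore assume $\chi=0$.

Then the $\psi_{ee'}$ are invariant forms. For an invariant form, $\psi([p,q],s)=\psi(p,[q,s])$ is alternating in $p,q,s$, so $\psi$ is symmetric in degree $\ge3$. It is therefore a functional on trees and factors through $|pq|$.

*Degree $-1$.* Every element is a combination of coefficients of the $\gamma\otimes x_y$. ∎

If $c=0$, then $D_h$ has order $\ge k+1$. It kills the linear cycles and all nonlinear monomials of $V$-degree $\le k+1$, as required. If $(c,l)=(2,0)$, then $D_h$ is inner by (2.1) and Lemma 2.1. Exclude these cases and put $m=k+c\ge2$. We must show that $D_h$ acts as zero in $V$-degrees $\le m+1$.

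**Step 1: on homology, $D_h$ agrees with a derivation of order $\ge m$.**

In any term of (4.2), at most one chord can contribute $z^{(2)}$, because $z^{(2)}$ contains $\gamma$. So the only possible component of degree less than $m$ is $(D^\beta x_y)^{(m-1)}$, and it requires $c\ge2$. In this component one chord carries $\gamma\wedge\xi^{(1)}$, another $c-2$ chords carry $z^{(3)}$, and $l+1$ leaves carry an $x^{(1)}$. For $c\ge3$ it is a boundary by Lemma 4.2(2).

Let $c=2$. By Lemma 4.2(1), the component is a boundary provided its Lie polynomial vanishes when $\gamma$ and all the $x^{(1)}$ are replaced by one variable $v$, and $\xi^{(1)}$ by another variable $v'$. That substitution gives $\alpha(h)\operatorname{ad}_v^kv'$ for a scalar $\alpha(h)$.

Rooting $h$ at $p$, with $v'$ at $q$ and $v$ elsewhere, gives $T(p,q)\operatorname{ad}_v^kv'$, where $T(q,p)=(-1)^kT(p,q)$. Let $\epsilon$ be $+1$ on first ends of chords and $-1$ on second ends. Then
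$$\alpha(h)=-\textstyle\sum\epsilon(p)\epsilon(q)T(p,q),$$
summed over ordered pairs of ends of different chords. Thus $\alpha(h)=0$ for odd $k$.

For even $k$, the tree $h_0=|\omega\cdot\operatorname{ad}_{y_1}\cdots\operatorname{ad}_{y_l}\omega|$ has $\alpha(h_0)=8$ and induces zero on $\mathfrak p$. Subtracting a multiple of $h_0$ from $h$, we may again assume $\alpha(h)=0$.

In all cases, choose an odd derivation $\theta$ with $\theta\xi=0$, $\theta x_y\in S\otimes L_{m-1}$ and $d(\theta x_y)=(D^\beta x_y)^{(m-1)}$. Then $[d,\theta]x_y=\nabla\theta x_y$ and $[d,\theta]\xi=\theta(\operatorname{ev}\omega)$. Hence $D^\beta-[d,\theta]$ has order $\ge m$.

**Step 2: the remaining classes.**

A derivation of order $\ge m$ kills the linear cycles. It also kills every nonlinear monomial of $V$-degree $\le m+1$, except possibly the quadratic ones of $V$-degree exactly $m+1$. So it remains to apply $D_h$ to the classes of Lemma 4.3 in $V$-degree $m+1$.

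In $\gamma\otimes\operatorname{ev}(D_hy)$ we may replace $r$ by $z$, up to a boundary. The relevant component is then built from $\gamma$, $c-1$ copies of $z^{(3)}$, and $l+1$ factors $x^{(1)}$. For $c\ge2$ it is a boundary by Lemma 4.2(2). For $c=1$ it is a boundary by Lemma 4.2(1), since a symmetric Lie polynomial of degree $k+1\ge2$ is zero.

The element $D_h|yy'|=-D_{|yy'|}h$ is again a combination of trees with $c$ chords, because $D_{|yy'|}\in\mathfrak{sp}(H)$. In view of (3.1), it remains only to show that $(\operatorname{ev}h)^{(m+1)}$ is a boundary for every such tree $h$.

Replace $r$ by $z$ once more. The component is built from $\gamma\wedge\xi^{(1)}$, $c-1$ copies of $z^{(3)}$, and $l$ factors $x^{(1)}$. For $c\ge2$, Lemma 4.2(2) applies, since $(c,l)\ne(2,0)$. For $c=1$, root the tree at $\xi^{(1)}$ and use Lemma 4.2(1) as before. This completes the proof of Theorem 4.1. ∎

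## 5. An inequality for words

For $d\ge2$, let $\mathcal P_d\subset A^{\otimes(d+1)}$ be the kernel of the bracket $A\otimes\mathbb L_d(A)\to\mathbb L_{d+1}(A)$. Its elements are cyclically invariant tensors. For $\phi=\sum a_i\otimes\phi_i\in\mathcal P_d$, define a derivation
$$E_\phi:\quad a_i\mapsto0,\qquad b_i\mapsto\phi_i.$$
It kills $\omega$, so it acts on $U$ and $|U|$. It lowers the $b$-degree by $1$ and raises the weight by $d-2$. The $E_\phi$ commute with one another.

**Proposition 5.1.** *Let $u\neq0$ be an element of $U$ or $|U|$, of length $m$ and $b$-degree $c\ge1$, with $E_\phi u=0$ for all $\phi\in\mathcal P_d$. In the cyclic case assume that $m\ge d+2$ or $c\ge3$.*

1. *If $d=2$ and $g\ge3$, then $m+c>(g-3)(g-6)/6$.*
2. *There are absolute integers $g_0,d_0$ with the following property. If $d\in\{2,5\}$ and $g\ge g_0$, or if $d\ge d_0g^3$, then*
$$c\le\varepsilon_d\,m,\qquad\varepsilon_d:=8d(d+1)g^{1-d}.$$

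The proof occupies this section. We work over $\mathbb R$.

### Local operators

Words are linear or cyclic, according to the case. Define $\langle w,w'\rangle$ to be the number of letter-preserving isomorphisms $w\to w'$. This is $0$ or $1$ for linear words, and it counts rotations for cyclic words. Use the same rule for words with marks or with an auxiliary letter $\bullet$.

Let $f$ be a linear map between spans of nonempty linear words of two fixed lengths. Write $[f]$ for the operator that applies $f$ to each interval of a word and sums the results. Patterns not mentioned are sent to zero. We have $[f]^*=[f^*]$, because $\langle[f]w,w'\rangle$ is a sum over pairs of intervals with identical complements.

Let $\hat u$ be the sum of all ways of marking one letter $b_i$ in $u$. Then $\|\hat u\|^2=c\|u\|^2$. Suppose the source words of $f$ have a $b$ in a prescribed place, and so do the target words. Then $\langle[f]u,u\rangle=\langle f\hat u,\hat u\rangle$, with $f$ acting at the mark. Hence
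$$|\langle[f]u,u\rangle|\le c\,\|f\|\,\|u\|^2. \tag{5.1}$$

Put $\kappa=[a_ib_j\mapsto\delta_{ij}\bullet]-[b_ia_j\mapsto\delta_{ij}\bullet]$. The image of $\kappa^*$ is the space of relations of $U$ or $|U|$. For a relation $y$ of length at least $3$,
$$\|\kappa y\|^2\ge(2g-2)\|y\|^2. \tag{5.2}$$

To prove this we square $\kappa^*\kappa$, as in Knabe's argument for spin chains [Kn]. Regard a cyclic word as the sum of its rotations. Then $\kappa^*\kappa=\sum e_j$, where $e_j=\kappa_j^*\kappa_j$ and $\kappa_j$ contracts slots $j$ and $j+1$. We have $e_j^2=2g\,e_j$. Since $\|\kappa_{j+1}\kappa_j^*\|=1$, we also have $e_je_{j+1}+e_{j+1}e_j\ge-e_j-e_{j+1}$. All other products are products of commuting positive operators. So $(\sum e_j)^2\ge(2g-2)\sum e_j$, which gives (5.2).

Represent $u$ by a unit vector orthogonal to the relations. Then $\kappa u=0$, while every $E_\phi u$ is a relation.

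Let $Z=\dim\mathcal P_d$, which is positive in all the cases considered. Let $Q$ be $Z^{-1}$ times the orthogonal projection onto $\mathcal P_d$. Let $Q_j$ be its partial trace down to $j$ consecutive factors; by cyclic invariance, their position does not matter. Each $Q_j$ is positive, has trace $1$, and commutes with $\mathrm{GL}(A)$. In particular $Q_1=I/g$.

With $\phi$ running over an orthonormal basis of $\mathcal P_d$, put
$$\mathcal E=\frac gZ\sum_\phi\|E_\phi u\|^2.$$
We estimate $\mathcal E$ in two ways. The extra hypothesis in the cyclic case ensures that the intervals considered below never wrap around the circle. We write $\phi(w)$ for the coefficient of a word $w$ in $\phi$, and abbreviate $a_i$ to $i$ inside such coefficients.

### Lower bound

The operator $E_\phi^*E_\phi$ replaces a $b$ by a block of $d$ letters from $A$, and then replaces some such block by a $b$. The two blocks are equal, overlapping or disjoint.

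Equal blocks contribute $c$ to $\mathcal E$, since $gQ_1=I$.

If the second block is shifted $t$ places to the right, $1\le t<d$, we obtain $[f_t]$, where
$$f_t(b_i\,q)=g\sum_{p,j}Q_{t+1}(ip,qj)\;p\,b_j$$
and $p,q$ are words of length $t$ in the $a_i$. Indeed, if $w$ is the common part of the blocks, the coefficient is $\frac gZ\sum_{\phi,w}\phi(ipw)\phi(jwq)$, and $\phi(jwq)=\phi(qjw)$. Shifts to the left give the adjoints.

Let $X$ be the sum of the terms with disjoint blocks. Then
$$\mathcal E=c+2\sum_{t=1}^{d-1}\langle[f_t]u,u\rangle+\langle Xu,u\rangle. \tag{5.3}$$

The same disjoint terms occur in the opposite product: $\frac gZ\sum E_\phi E_\phi^*=X+[gQ_d]$. This operator is positive and $\|Q_d\|\le g/Z$. Therefore
$$\langle Xu,u\rangle\ge-g^2m/Z. \tag{5.4}$$

Let $f_t^0$ be obtained from $f_t$ by replacing $Q_{t+1}$ with $g^{-t-1}I$. Since $\kappa u=0$, we may put
$$v=[a_ib_j\mapsto\delta_{ij}\bullet]u=[b_ia_j\mapsto\delta_{ij}\bullet]u.$$
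The operator $\sigma=[\bullet\,a_i\mapsto a_i\,\bullet]$ has norm at most $1$, and $\langle[f_t^0]u,u\rangle=g^{-t}\langle\sigma^{t-1}v,v\rangle$. As $g\ge2$,
$$\sum_t\langle[f_t^0]u,u\rangle\ge\Big(g^{-1}-\sum_{t\ge2}g^{-t}\Big)\|v\|^2\ge0.$$

Put $\eta_j=\|Q_j-g^{-j}I\|_{\mathrm{HS}}$. Rearranging the entries of a matrix preserves its Hilbert–Schmidt norm, so $\|f_t-f_t^0\|\le g\,\eta_{t+1}$.

For $t=1$ we can do better. By invariance, $Q_2-g^{-2}I=\alpha(s-I/g)$, where $s$ exchanges the two factors. Thus $\eta_2=|\alpha|\sqrt{g^2-1}$. After the rearrangement that defines $f_1$, both $s$ and $I/g$ have norm $1$. So $\|f_1-f_1^0\|\le2g|\alpha|\le3\eta_2$. By (5.1), (5.3) and (5.4),
$$\mathcal E\ge c\Big(1-6\eta_2-2g\sum_{j=3}^d\eta_j\Big)-\frac{g^2m}Z. \tag{5.5}$$

### Upper bound

Because $\kappa u=0$, the only contractions that contribute to $\kappa E_\phi u$ involve a newly inserted letter. Thus $\kappa E_\phi u=G_\phi u-G'_\phi u$, where
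$$G_\phi=\Big[b_ib_j\mapsto\sum_p\phi(jip)\,p\,\bullet\Big],\qquad G'_\phi=\Big[b_ib_j\mapsto\sum_p\phi(jip)\,\bullet\,p\Big],$$
and $p$ has length $d-1$. By (5.1),
$$\frac gZ\sum_\phi\|G_\phi u\|^2\le cg\|Q_2\|,\qquad\frac gZ\sum_\phi\|G'_\phi u\|^2\le cg\|Q_2\|. \tag{5.6}$$

The cross term $\frac gZ\sum G_\phi'^*G_\phi$ equals $[f]$, where
$$f(b_ib_j\,q)=g\sum Q(jip,j'i'q)\,p\,b_{i'}b_{j'}.$$
Here $\|f\|\le g\|Q\|_{\mathrm{HS}}=gZ^{-1/2}$. Also $\|Q_2\|\le g^{-2}+\eta_2$. Applying (5.2) to the relations $E_\phi u$ gives
$$\mathcal E\le\frac{cg}{g-1}\big(\|Q_2\|+Z^{-1/2}\big)\le c\big(\tfrac12+2\eta_2+2Z^{-1/2}\big).$$
Together with (5.5), this yields
$$c\,\big(\tfrac12-\mathrm{err}\big)\le\frac{g^2m}{Z},\qquad\mathrm{err}=8\eta_2+2g\sum_{j=3}^d\eta_j+2Z^{-1/2}. \tag{5.7}$$

### Proof of Proposition 5.1(2)

Witt's formula gives
$$Z=g\dim\mathbb L_d(A)-\dim\mathbb L_{d+1}(A)\ge\frac{g^{d+1}}{d(d+1)}-\frac{2g^{1+d/2}}d.$$
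So in both regimes, for large $g_0$ and $d_0$,
$$\Lambda:=g^{d+1}/Z\le2d(d+1).$$
By (5.7) it suffices to prove $\mathrm{err}\le\frac14$.

From $Q\le\Lambda g^{-d-1}I$ we get $\|Q_j\|\le\Lambda g^{-j}$. Hence
$$\eta_j^2\le\operatorname{tr}Q_j^2\le\Lambda g^{-j}. \tag{5.8}$$
For $d\in\{2,5\}$ this gives $\mathrm{err}=O(g^{-1/2})$, which settles the first regime.

For large $d$ we need a second bound, obtained as in the usual proofs of Chang's inequality. Let $y$ be the sign of the symmetric operator $Q_j-g^{-j}I$, and let $\bar y=g^{-j}\operatorname{tr}y$. Then $t=\operatorname{tr}(Q_j(y-\bar y))$ is the trace norm of $Q_j-g^{-j}I$, so $t\ge\eta_j$.

Place copies $y_1,\dots,y_e$ of $y$ on $e=\lfloor(d+1)/j\rfloor$ disjoint intervals. They commute, have spectrum in $[-1,1]$, and are independent for the normalised trace. The inequalities of Jensen and Hoeffding give
$$\exp(et^2)\le\operatorname{tr}\Big(Q\exp\big(t\textstyle\sum_i(y_i-\bar y)\big)\Big)\le\Lambda\exp(et^2/2).$$
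Therefore
$$\eta_j^2\le4j\log\Lambda/d. \tag{5.9}$$

Use (5.9) for $j\le10\log_2d$ and (5.8) for larger $j$. We obtain $\mathrm{err}=O(g\,d^{-1/2}\log^2d)$, with an absolute constant. If $d\ge d_0g^3$, this is $O(d^{-1/6}\log^2d)$, hence at most $\frac14$ for large $d_0$. ∎

### Proof of Proposition 5.1(1)

Now $\mathcal P_2=\Lambda^3A$, and
$$gQ=\frac1{(g-1)(g-2)}\sum_{\varsigma\in\mathfrak S_3}\operatorname{sgn}(\varsigma)\,\varsigma,\qquad gQ_2=\frac{I-s}{g-1}.$$
By (5.1), $\langle[f_1]u,u\rangle\ge(\|v\|^2-c)/(g-1)$. By (5.2), (5.6) and the triangle inequality, $\mathcal E\le4c/(g-1)^2$.

We replace (5.4) by a direct estimate. Let $e=m-c$ be the number of letters from $A$. The operator $X$ exchanges a $b$ with a block $aa$. It is $1/((g-1)(g-2))$ times a signed sum of six operators, one for each permutation.

Two of the six simply move letters. Marking the $b$ and the block shows that each contributes at most $ce$ in absolute value.

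Each of the other four contracts the $b$ with one letter of the block, moves the remaining letter, and applies the adjoint of such a contraction. On marked words with a fixed pattern of $a$'s and $b$'s, let $\chi_q$ contract the marked $b$ with the $q$th $a$. Then $\chi_q\chi_q^*=g$, and $\chi_q\chi_{q'}^*$ is a permutation of tensor factors for $q\ne q'$. Hence
$$\textstyle\sum_q\|\chi_q\hat u\|^2\le(g+e-1)\,c.$$
By Cauchy–Schwarz, each of the four operators contributes at most this amount in absolute value.

Substituting in (5.3) and multiplying by $(g-1)(g-2)/c$, we find
$$(g-2)(g-3)-2e-4(g+e-1)<4.$$
Thus $6e>g^2-9g+6$, and $m+c\ge e+2>(g-3)(g-6)/6$. ∎

## 6. Detection, and the proof of Theorem A

**Theorem 6.1.** *There is an absolute constant $C$ with the following property. Let $M\cong[\mu]$ be a submodule of $U_m$ with $m\ge1$, or of $|U|_m$ with $m\ge3$. Put $w=(3m-|\mu|)/2$. Then there are $u\in M$ and a Lie homomorphism $\rho:\mathfrak p\to\mathbb L(A)$ such that $\rho(u)$ has a nonzero component of length $w'\le(1+C/g)w$. If $w\le n_g$, one can take $w'=w$.*

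*Proof.* It suffices to find $u\in M$, of some $b$-degree $c$, and elements $\phi^1,\dots,\phi^c$ of the spaces $\mathcal P_d$, such that $E_{\phi^1}\cdots E_{\phi^c}u$ is nonzero of weight $w'$. Indeed, this element is the coefficient of $t_1\cdots t_c$ in $\rho_t(u)$, where
$$\rho_t(a_i)=a_i,\qquad\rho_t(b_i)=\textstyle\sum_jt_j\phi^j_i.$$
So a suitable rational $t$ works. Except in Case 4, $u$ is a highest weight vector. It has weight $w$, and we may assume $c\ge1$. In the cyclic case (2.1) then gives $m\ge4$.

*Case 1: $w\le g$.* For $U$, this case is essentially Stavrou's [St]. Represent $u$ by a combination of diagrams with $c$ chords, none joining neighbours, whose other slots carry letters $a_i$ with $i\le|\mu|$. Since $|\mu|+3c=w\le g$, we can choose $c$ disjoint triples of other letters $a_i$. Let $\phi^j$ be the alternating sum on the $j$th triple.

The product of the $E_{\phi^j}$ assigns the triples to the chords in all possible ways. It replaces each chord by twelve signed terms, with one letter of the triple at one end and two at the other. Exactly two letters of each triple are neighbours. So we can collapse each triple back to a chord, oriented from the single letter to the pair, with the sign of the permutation read in that order. The composite multiplies the representative by $12^cc!$. Hence $E_{\phi^1}\cdots E_{\phi^c}u\ne0$.

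For the remaining cases, define *stage $d$* as follows. Keep replacing the current element by a nonzero image under some $E_\phi$, $\phi\in\mathcal P_d$, until none exists. A stage that starts in $b$-degree $c$ raises the weight by at most $(d-2)c$. Lengths never decrease.

*Case 2: $w\le(g-3)(g-6)/6$.* Stage $2$ preserves the weight. By Proposition 5.1(1), it ends in $b$-degree $0$.

*Case 3: $g\ge g_0$.* Put $d_*=d_0g^3$ and run the stages $2,5,d_*,d_*+1,\dots$. By Proposition 5.1(2), at the end of stage $d$ the $b$-degree is at most $\varepsilon_d$ times the length.

If the $b$-degree is still positive, the length is at least $1/\varepsilon_d$. After enlarging $d_0$ and then $g_0$, this is at least $d'+2$ for the next stage $d'$. So the hypothesis of the cyclic case holds throughout.

The weight never exceeds
$$w\,(1+3\varepsilon_2)(1+d_*\varepsilon_5)\prod_{d\ge d_*}(1+d\,\varepsilon_d).$$
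As $\varepsilon_2=48/g$ and $\varepsilon_5=240/g^4$, this is $w(1+O(1/g))$. The weight is bounded and $\varepsilon_d\to0$, so the $b$-degree reaches $0$.

*Case 4: $g<g_0$.* Start with a lowest weight vector. It has weight at most $2m\le2w$. Its $b$-degree is $(m+|\mu|)/2$, which in the cyclic case is at least $3$ by (2.1).

Run the stages $d_*,d_*+1,\dots$. In the cyclic case, at the end of the first stage either the element is unchanged or its length is at least $d_*+2$. So Proposition 5.1(2) applies there, and afterwards as in Case 3. The final weight is at most
$$2w(1+d_*)\prod_{d\ge d_*}(1+d\,\varepsilon_d).$$
Only finitely many genera are involved, so this is at most $(1+C/g)w$ for large $C$. ∎

**Proof of Theorem A.** Proposition 3.1 and Theorem 4.1 give $\mathcal W(n)\subset\mathcal K(n)$.

Conversely, let $f\in\mathcal K(n)$ and $\tau_{k,\lambda}(f)\neq0$, modulo inner derivations in the closed case. Put $\nu=\nu(k,\lambda)$. By Proposition 3.1 and Lemma 2.1(1), there is a submodule $M'\cong[\lambda]$ of $\mathfrak h_k$ whose image in $\mathfrak d_k$ is nonzero and lies in $\mathfrak k(n)$. In the closed case we can take it to be non-inner.

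In the closed case, $M'$ embeds in $|U|_{k+2}$ by Lemma 2.1(2). Call its image $M$. It has $w=\nu$.

In the punctured case, let $h\in M'$ be a highest weight vector, of $b$-degree $c$. If $c=0$, some $D_hb_i$ is nonzero, of weight $k+1=\nu$. If $c\ge1$, some $D_ha_i$ is nonzero by Lemma 2.1(4), of weight $k+c=\nu$. So the span of the elements $D_{h'}y$, for $h'\in M'$ and $y\in H$, contains an irreducible submodule $M\subset U_{k+1}$ with $w\le\nu$.

In both cases, Lemma 3.2 says that $\rho(M)$ has order $>n$ for every $\rho$. Theorem 6.1 gives $n<(1+C/g)\nu$, which proves part (1). It also gives $n<\nu$ if $\nu\le n_g$. So if $n\le n_g$, then $n<\nu$ in any case. This proves part (2). ∎

## 7. Proof of Theorem C

We are in the punctured case. Put $R=H_0(S)$. Evaluation descends to an algebra map $U\to R\hat\otimes T(V)$. We use a Capelli-type identity to construct elements whose order exceeds their weight.

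**An alternating element.** List the elements $a_i$, $b_i$ and $[a_i,a_j]$ $(i<j)$ as $z_1,\dots,z_r$. Put
$$u=\sum_{\varsigma\in\mathfrak S_r}\operatorname{sgn}(\varsigma)\,(z_{\varsigma1}a_1a_2)\cdots(z_{\varsigma r}a_1a_2).$$
It has length $m=2g^2+4g$ and $b$-degree $g$. The words $pa_1a_2$, with $p$ of length $1$ or $2$, form a prefix code. All words occurring in $u$ are normal. Hence $u\ne0$ in $U$.

Write $a_i,b_i$ also for their evaluations. Given $\theta_1,\dots,\theta_g\in V^*$, put $\Delta=\det(\theta_j(a_i^{(1)}))\in R$. Cramer's rule gives $\alpha_i\in R\otimes V^*$ with $\alpha_i(a_j^{(1)})=\Delta\delta_{ij}$.

The degree two part of $\sum[a_i,b_i]=0$ gives
$$\Delta b_i^{(1)}=\textstyle\sum_j\alpha_i(b_j^{(1)})\,a_j^{(1)}.$$
Applying $\alpha_j$ shows that $s_{ij}=\Delta\alpha_i(b_j^{(1)})$ is symmetric. So $b_i'=\Delta^2b_i-\sum_j s_{ij}a_j$ has order $\ge2$, and $\sum[a_i,b_i']=0$.

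It follows that $\zeta=\sum a_i^{(1)}\otimes b_i'^{(2)}$ is an alternating $3$-tensor. The operator $P=\sum a_j^{(1)}\alpha_j$ acts as $\Delta$ on its first slot, and hence on each slot. So $\Delta^3b_i'^{(2)}=(\alpha_i\otimes P\otimes P)\zeta$ lies in the $R$-span of the $a_j^{(1)}\wedge a_l^{(1)}$.

Thus, modulo terms of order $\ge3$, each $\Delta^5b_i$ is an $R$-linear combination of the $a_j$ and the $[a_j,a_l]$. Since $u$ is alternating, $\Delta^{5g}\operatorname{ev}u$ has order $\ge m+2g$.

Let $I\subset R$ be the ideal generated by all these minors $\Delta$. Products of a fixed number of maximal minors of a generic matrix span an irreducible $\mathrm{GL}(V)$-module, or zero. So $I^{5g}$ is generated by the powers $\Delta^{5g}$.

Let $\sigma=\sum_{\varsigma\in\mathfrak S_g}\operatorname{sgn}(\varsigma)\,a_{\varsigma1}\cdots a_{\varsigma g}\in U$. The degree $g$ component of $\operatorname{ev}\sigma$ has coefficients in $I$. Every term of $(\operatorname{ev}\sigma)^{7g}$ uses either at least $5g$ components of degree $g$, or more than $2g$ components of higher degree. Consequently $u'=u\sigma^{7g}$ is a nonzero element of length $m'=9g^2+4g$ and $b$-degree $g$, and $\operatorname{ev}u'$ has order $\ge m'+2g$.

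**A Lie element.** Fix $j\ge1$. Let $U$ act on $\mathfrak p$ by the adjoint action, and put
$$z=\operatorname{ad}_{a_1}^{jm'}(a_2),\qquad y=\operatorname{ad}(u'^{\,j})(z)\in\mathfrak p.$$

We check that $y\neq0$. The leading word $z_0=a_1^{jm'}a_2$ of $z$ has no self-overlap. So for normal words $p,q$ of total length $jm'$, the words $pz_0q$ are normal and pairwise distinct. Thus $p\otimes q\mapsto pzq$ is injective on $(U\otimes U)_{jm'}$. The element $y$ is the image of a tensor whose component in $U\otimes1$ is $u'^{\,j}\otimes1$, so $y\ne0$.

The element $y$ has length $k=2jm'+1$ and $b$-degree $jg$. Its evaluation has order at least $k+2jg=n+1$, where $n=j(18g^2+10g)$.

Lift $y$ to $\tilde y\in\mathbb L(H)$. Modulo terms of order $>n$, we have $\operatorname{ev}\tilde y=d\beta$ for some $\beta\in S\hat\otimes L$. The odd derivation $\theta$ defined by $\theta(\operatorname{ev}q)=[\beta,\operatorname{ev}q]$ satisfies $[d,\theta]=\operatorname{ad}\tilde y$ in $V$-degrees $\le n$. Hence $\operatorname{ad}y\in\mathfrak k(n)$.

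By Lemma 2.1(3), $\operatorname{ad}y\ne0$. In $y$, the number of $a$'s exceeds the number of $b$'s by $k-2jg$. So each nonzero isotypic component has $|\lambda|\ge k-2jg$, and therefore
$$\nu(k,\lambda)\le k+jg+1=n-jg+2.$$

**A mapping class.** By Malcev's theorem, some $\delta\in\pi$ has logarithm congruent to a positive integer multiple of $y$, modulo terms of length $>n$. Let $f\in\Gamma_{g,*}$ be the point-pushing map that acts on $\pi$ as conjugation by $\delta$. Its logarithm is $\operatorname{ad}\log\delta$. By Proposition 3.1 and Theorem 4.1, $f\in\mathcal K(n)$. But $f\notin\mathcal W(n-jg+2)$, and $jg=n/(18g+10)$. ∎
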